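\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\us}{u_\star}
\newcommand{\vs}{v_\star}
\newcommand{\zs}{z_\star}
\newcommand{\nus}{\nu_\star}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bz}{\bar\zeta}
\newcommand{\wt}{\langle\eps z\rangle}
\begin{document}
\title{Finite-time blow-up in a one-dimensional\\ fully cross-diffusive predator-prey system}
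\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the pursuit-evasion system
\[
 u_t=D_1u_{xx}-\chi_1(uv_x)_x+u(\lambda_1-u+a_1v),\qquad
 v_t=D_2v_{xx}+\chi_2(vu_x)_x+v(\lambda_2-v-a_2u)
\]
in a bounded interval, with constant positive Dirichlet data. For every choice of the eight positive parameters we find boundary values and a smooth solution which loses continuity at an endpoint in finite time, although both densities stay bounded and uniformly positive. For suitable large $\chi_1$ and $\chi_2$ this happens within any prescribed $L^\infty$ distance from the coexistence state.

The singularity is formed by a wave packet whose envelope is a soliton of the cubic Schr\"odinger equation. A fifth-order effect of the two taxis terms makes this packet accelerate and contract. We construct an exact discretely self-similar solution of this kind for the source-free system on a half-line, and then transfer it to the full problem.\\[5pt]
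{\bf Key words:} cross-diffusion, pursuit-evasion, blow-up, discrete self-similarity\\
{\bf MSC (2020):} 35B44 (primary); 35K51, 35K59, 35C06, 92C17 (secondary)
\end{abstract}

\section{Introduction}

If predators move toward their prey while the prey moves away from the predators, then each of the two population densities directs the migration of the other. Following Tsyganov, Brindley, Holden and Biktashev \cite{TBHB}, such an interaction is modeled by
\begin{equation}\label{sys}
 \left\{\begin{array}{l}
 u_t=D_1u_{xx}-\chi_1(uv_x)_x+G_1(u,v),\\[1mm]
 v_t=D_2v_{xx}+\chi_2(vu_x)_x+G_2(u,v),
 \end{array}\right.
\end{equation}
with positive constants $D_i$ and $\chi_i$. The standard choice of kinetics is
\begin{equation}\label{LV}
 G_1(u,v)=u(\lambda_1-u+a_1v),\qquad G_2(u,v)=v(\lambda_2-v-a_2u).
\end{equation}
The diffusion matrix in (\ref{sys}) is not triangular, so the scalar regularity arguments used for chemotaxis systems do not apply. The main source of estimates is the entropy $\chi_2\int u\ln u+\chi_1\int v\ln v$, in whose evolution the two taxis terms cancel.

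On this basis Tao and Winkler constructed global weak solutions of the one-dimensional Neumann problem, both without sources \cite{TW1} and with the kinetics (\ref{LV}) \cite{TW2}. In the latter case they also proved eventual continuity and convergence to a constant state when $\chi_1$ and $\chi_2$ are small. Fuest obtained global classical solutions for data close to a constant equilibrium in a Sobolev norm \cite{F1}, and global weak solutions for variants with nonlinear diffusion and saturated taxis \cite{F2}. For the Cauchy problem see \cite{JW}.

\medskip\noindent
{\bf Objectives and challenges.}\quad
These results do not decide whether weak solutions are really needed. Smooth solutions exist locally in time \cite{Am}, but, as pointed out in \cite{TW1}, the entropy estimates seem too weak to extend them. We show that the system does form singularities, already in one space dimension. To our knowledge, no blow-up result for (\ref{sys}) with positive $\chi_1$ and $\chi_2$ has been published.

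For general parabolic systems, loss of continuity was found by Star\'a, John and Mal\'y in dimensions $n\ge3$ \cite{SJM} and by Mooney for $n=2$ \cite{Mo}; for recent singular solutions in one dimension see \cite{AEK}. In the examples of \cite{SJM,Mo} the coefficients are designed to fit a chosen singular function. Here the coefficients are given. Moreover, the entropy excludes concentration of mass, so that collapse of Keller--Segel type is not available either.

\medskip\noindent
{\bf Main results.}\quad
We consider (\ref{sys}) in an open bounded interval $\Omega$, with right endpoint $x_\star$, under the conditions
\begin{equation}\label{bc}
 u=\us\quad\mbox{and}\quad v=\vs\qquad\mbox{on }\partial\Omega,
\end{equation}
where $\us$ and $\vs$ are positive constants.

\begin{theo}\label{T1}
For each $K>2$ there is $C>0$ with the following property. Suppose that the positive numbers $D_1,D_2,\chi_1,\chi_2,\us,\vs$ satisfy
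\begin{equation}\label{hyp}
 1+\frac1K\le\frac{\chi_1\vs}{\chi_2\us}\le K
 \qquad\mbox{and}\qquad
 \frac{D_1+D_2}{\chi_2\us}\le\frac1C,
\end{equation}
and let $\Omega$ and $G_1,G_2\in C^\infty((0,\infty)^2)$ be arbitrary. Then there are $T\in(0,\infty)$ and a solution $(u,v)\in C^\infty(\overline\Omega\times[0,T);\R^2)$ of (\ref{sys}), (\ref{bc}) such that
\begin{equation}\label{small}
 \Big|\frac u{\us}-1\Big|+\Big|\frac v{\vs}-1\Big|
 \le\min\bigg\{\frac12\,,\,C\Big(\frac{D_1+D_2}{\chi_2\us}\Big)^{\frac16}\bigg\}
 \qquad\mbox{in }\overline\Omega\times[0,T),
\end{equation}
but such that for some $y_0>0$, neither $u(x_\star-y_0\sqrt{T-t},t)$ nor $v(x_\star-y_0\sqrt{T-t},t)$ has a limit as $t\nearrow T$. Moreover, for $t$ near $T$ both
\[
 (T-t)^{\frac14}\|u_x(\cdot,t)\|_{L^2(\Omega)}
 \qquad\mbox{and}\qquad
 (T-t)^{\frac14}\|v_x(\cdot,t)\|_{L^2(\Omega)}
\]
lie between two positive constants.
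\end{theo}

One can meet (\ref{hyp}) either through large densities or through large sensitivities. This immediately gives the following.

\begin{cor}\label{C1}
Assume (\ref{LV}), and let $D_i,a_i,\lambda_i$ be arbitrary positive numbers.

i) For all $\chi_1>0$ and $\chi_2>0$ there are $\us>0$ and $\vs>0$ such that (\ref{sys}), (\ref{bc}) has a smooth positive solution which blows up as in Theorem \ref{T1}.

ii) Let $\lambda_2>a_2\lambda_1$, let $(\us,\vs)=\big(\frac{\lambda_1+a_1\lambda_2}{1+a_1a_2},\frac{\lambda_2-a_2\lambda_1}{1+a_1a_2}\big)$ be the coexistence state, and let $\eta>0$. If $\chi_2$ is sufficiently large and $2\le\frac{\chi_1\vs}{\chi_2\us}\le3$, then there is such a solution with $|u-\us|+|v-\vs|\le\eta$ in $\overline\Omega\times[0,T)$.
\end{cor}

Thus no choice of the parameters makes (\ref{sys}) globally well-behaved in the classical sense for all positive Dirichlet data, and two-sided pointwise bounds do not yield an extensibility criterion. Adding dummy variables gives blow-up in cylinders $\Omega\times\Omega'$ of any dimension, with no-flux conditions on $\Omega\times\partial\Omega'$.

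Near its singularity, the solution in Theorem \ref{T1} approaches the following one.

\begin{theo}\label{T2}
Given $K>2$, assume (\ref{hyp}) with $C$ sufficiently large, and let $G_1=G_2=0$. Then (\ref{sys}) has a smooth solution $\overline U=(u,v)$ in $(-\infty,0]\times(-\infty,0)$ with $\overline U(0,t)=(\us,\vs)$ which obeys the bound in (\ref{small}) with half its right-hand side, and for which with some $q\in(0,1)$ and $C_1>0$,
\begin{equation}\label{dss}
 \overline U(qx,q^2t)=\overline U(x,t)
 \qquad\mbox{and}\qquad
 |\overline U_x|^2+|\overline U_{xx}|+|\overline U_t|\le\frac{C_1}{x^2+|t|}.
\end{equation}
There is $y_0>0$ such that neither component converges along $x=-y_0\sqrt{|t|}$ as $t\nearrow0$, and such that for all $t<0$ each component has oscillation at least $1/C_1$ on $[-y_0\sqrt{|t|},0]$.
\end{theo}

We emphasize two limitations. First, we do not prove blow-up under the Neumann conditions used in \cite{TW1,TW2}, nor at an interior point. In our construction the time average of the profile solves a first-order equation for its derivative, so its boundary value can be prescribed but its boundary slope cannot. Second, the initial data are specially prepared, and we make no claim about stability.

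\medskip\noindent
{\bf The mechanism.}\quad
The following heuristic picture guides the proof. Under (\ref{hyp}), small deviations from $(\us,\vs)$ solve a quasilinear Schr\"odinger equation with a small viscosity $\delta$. Its envelope equation is focusing. It therefore supports packets of amplitude $\eps$, wave number $k$, width $1/(\eps k)$ and speed $2k$. The first term in the envelope equation which breaks reversibility is quintic, and it leads to $k'=\nus\eps^6k^3$, where $\nus>0$ precisely if $\chi_1\vs>\chi_2\us$. The entropy of the packet is proportional to $\eps/k$ and decays at the rate $2\delta k^2$. Hence if $\nus\eps^6=2\delta$, the amplitude stays constant while $k$ grows like $(T-t)^{-1/2}$.

Sections \ref{S2} and \ref{S3} turn this into an approximate solution which is periodic in logarithmic time. Sections \ref{S4} and \ref{S5} invert the linearization about it, the difficulty being that the packet is much larger than the viscosity. Theorems \ref{T2} and \ref{T1} are proved in Sections \ref{S6} and \ref{S7}.

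Several ingredients come from elsewhere. Envelope waves in excitable cross-diffusive media, and their resemblance to Schr\"odinger solitons, were observed numerically in \cite{BT}. The quintic term acts like the Raman term responsible for the self-frequency shift of optical solitons \cite{Go}. We use the usual multiple-scale expansion \cite{SS}, a reduction about the ground state in the spirit of \cite{FW}, and a straightening of the principal part as in quasilinear KAM theory \cite{BBM}. The last step is a Lyapunov--Perron argument.

\section{A complex form of the system. Similarity variables}\label{S2}

Until the end of Section \ref{S6} we let $G_1=G_2=0$. We identify $\R^2$ with $\C$, and twice use the following elementary identity. If $\alpha>|\varrho|$ and $\beta=\sqrt{\alpha^2-|\varrho|^2}$, then the real-linear maps
\begin{equation}\label{diag}
 Tw=\alpha w+\varrho\bar w,\qquad Sw=w-\frac{\varrho}{\alpha+\beta}\bar w
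 \qquad\mbox{satisfy}\qquad iTSw=S(i\beta w).
\end{equation}
Define $\vartheta\in(\frac\pi4,\frac\pi2)$, $\zeta$ and $\nus$ by
\[
 \tan^2\vartheta=\frac{\chi_1\vs}{\chi_2\us},\qquad \zeta=e^{4i\vartheta},\qquad \nus=-\frac87\im\zeta.
\]
By (\ref{hyp}), $\nus$ is bounded below by a positive number depending only on $K$. Moreover, let
\[
 s=\sqrt{\chi_1\chi_2\us\vs},\qquad d_\pm=\frac{D_1\pm D_2}{2s},\qquad
 \delta=\frac{d_+}{\sqrt{1-d_-^2}},\qquad c=1-i\delta.
\]
Then $\delta$ is comparable to $(D_1+D_2)/(\chi_2\us)$, and hence may be assumed small. Up to and including Lemma \ref{Lex}, all constants depend only on $K$ and on the number of derivatives being estimated.

\begin{lem}\label{Lc}
There is a real-linear map $S_0=\mathrm{id}+O(\delta)$ such that the substitution
\begin{equation}\label{subst}
 u=\us(1+\sin\vartheta\,\re\psi),\qquad v=\vs(1+\cos\vartheta\,\im\psi),\qquad \psi=4ie^{-i\vartheta}S_0\varphi,
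\end{equation}
together with multiplication of time by $s\sqrt{1-d_-^2}$, transforms (\ref{sys}) into
\begin{equation}\label{phi}
 \varphi_t=\mathcal N(\varphi):=ic\varphi_{xx}-iB(\varphi,\varphi_x)_x.
\end{equation}
Here $B=B_0+\delta B_1$ with a real-bilinear map $B_1=O(1)$ and
\[
 B_0(\varphi,w)=-\varphi w+\varphi\bar w-\bar\varphi w+\zeta\bar\varphi\bar w.
\]
There is also a smooth function $\eta$ near $0$ with $\eta(0)=0$ and $\nabla\eta(\varphi)=\varphi+O(\delta|\varphi|+|\varphi|^2)$ such that every smooth function $\varphi$ of small modulus satisfies
\begin{equation}\label{ent}
 \nabla\eta(\varphi)\cdot\mathcal N(\varphi)
 =\mathfrak q(\varphi,\varphi_x)_x-\delta\Big\{|\varphi_x|^2+\re(\varrho_0\varphi_x^2)+O\big((\delta+|\varphi|)|\varphi_x|^2\big)\Big\},
\end{equation}
where $\mathfrak q=O(|\varphi||\varphi_x|)$ and $\varrho_0$ is a constant with $|\varrho_0|\le1$.
\end{lem}

\begin{proof}
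In the time variable $st$, the components of $\psi=\psi_1+i\psi_2$ satisfy
\[
 \psi_{1t}=\tfrac{D_1}s\psi_{1xx}-\big((1+\psi_1\sin\vartheta)\psi_{2x}\big)_x,\qquad
 \psi_{2t}=\tfrac{D_2}s\psi_{2xx}+\big((1+\psi_2\cos\vartheta)\psi_{1x}\big)_x,
\]
that is,
\[
 \psi_t=(i+d_+)\psi_{xx}+d_-\bar\psi_{xx}
 +\tfrac14\big\{e^{i\vartheta}(\psi\psi_x-\bar\psi\bar\psi_x)-e^{-i\vartheta}(\bar\psi\psi_x-\psi\bar\psi_x)\big\}_x.
\]
Setting $\psi=4ie^{-i\vartheta}\varphi$ turns the quadratic part into $-iB_0(\varphi,\varphi_x)_x$. The linear part is then diagonalized by (\ref{diag}) with $\alpha=1$ and $|\varrho|=|d_-|$, which gives $S_0$ and (\ref{phi}). Finally, let
\[
 16\eta=\frac{\eta_0(\psi_1\sin\vartheta)}{\sin^2\vartheta}+\frac{\eta_0(\psi_2\cos\vartheta)}{\cos^2\vartheta},
 \qquad \eta_0(y)=(1+y)\ln(1+y)-y.
\]
In the evolution of $16\eta$ the terms $\pm\psi_{1x}\psi_{2x}$ cancel, and the dissipation rate is
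$\frac{D_1}s\frac{\psi_{1x}^2}{1+\psi_1\sin\vartheta}+\frac{D_2}s\frac{\psi_{2x}^2}{1+\psi_2\cos\vartheta}$. This yields (\ref{ent}).
\end{proof}

We introduce a small number $\eps>0$ and parameters $\delta_0,\nu_0\in\R$ and $\gamma\in\C$ such that
\begin{equation}\label{par}
 \delta=\eps^6\delta_0,\qquad |\nu_0-\nus|\le\frac{\nus}2,\qquad \Big|\delta_0-\frac{\nu_0}2\Big|\le\frac{\nus}8,\qquad \gamma\in[-1,1]^2,
\end{equation}
and we write $\nu=\eps^6\nu_0$, $\omega=1+\eps^2$ and $\zs=2/\nu$. For $x\le0$ and $t<0$ we look for solutions
\begin{equation}\label{sim}
 \varphi(x,t)=\Psi(z,\tau),\qquad z=\zs+\frac x{\sqrt{2\nu|t|}},\qquad \tau=-\frac\omega{2\nu}\ln|t|,
\end{equation}
with $\Psi$ being $2\pi$-periodic in $\tau$. Our task becomes to solve
\begin{equation}\label{prof}
 \cR(\Psi):=L\Psi-B(\Psi,\Psi_z)_z=0\quad\mbox{for }z<\zs,\qquad \Psi(\zs,\tau)=0,
\end{equation}
where
\[
 L=c\,\partial_z^2+i(\nu z-2)\partial_z+i\omega\partial_\tau.
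\]

\section{An accelerating wave packet}\label{S3}

We use the variables $X=\eps z$ and $\theta=z+\tau$, and consider formal series $\Phi=\sum_n\varphi_n(X)e^{in\theta}$. On the $n$-th harmonic, $k=-i\partial_z$ acts as $n+p$, where $p=-i\eps\partial_X$. Accordingly, $L$ acts as
\begin{equation}\label{symb}
 2k-k^2-n\omega+i\delta k^2-\eps^5\nu_0Xk,
\end{equation}
and
\begin{equation}\label{nl}
 B_0(\Phi,\Phi_z)_z=k\Big\{\tfrac12k(\Phi^2)+\bar\Phi\,k\Phi-\Phi\,k\bar\Phi-\tfrac\zeta2k(\bar\Phi^2)\Big\}.
\end{equation}

\subsection{The envelope equation}

In this subsection we drop the terms containing $\delta$ or $\nu$, and write $A=\varphi_1$. We give weight one to each of $A$, $\bar A$, $p$ and $\eps$. For $n\notin\{0,1\}$ the operator $2k-k^2-n\omega$ equals $n-n^2$ up to terms of positive weight. For $n=0$ we cancel the common factor $k$ in (\ref{symb}) and (\ref{nl}), which leaves the operator $2-p$. The equations for $n\ne1$ thus determine all $\varphi_n$ recursively as formal series in $\eps^2$, $p^mA$ and $p^m\bar A$, $m\ge0$. The first harmonic of $\cR(\Phi)$ then becomes
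\begin{equation}\label{env}
 \eps^2(A''-A)-N_3-N_5-\dots,
\end{equation}
where $N_j$ is homogeneous of degree $j$ in $A$, $\bar A$ and their derivatives. The next computation is the source of the singularity.

\begin{lem}\label{Lenv}
As a series in $\eps^2$, $p^mA$ and $p^m\bar A$, the term $N_3$ has real coefficients, and its part of weight three is $-\frac43|A|^2A$. The part of $N_5$ of weight five is a real multiple of $|A|^4A$. For real $A$, its part of weight six equals
\begin{equation}\label{raman}
 \mu A^4pA-\frac{10}3(\im\zeta)\,\eps A^4A'\qquad\mbox{with some }\mu\in\R.
\end{equation}
\end{lem}

\begin{proof}
The quadratic parts of $\varphi_0$ and $\varphi_2$ have real coefficients, and that of $\varphi_{-2}$ is $\zeta$ times a real series. The latter enters $N_3$ only through $\zeta\bar\varphi_{-2}\bar A$. Since $|\zeta|=1$, all coefficients of $N_3$ are real.

The other claims concern terms whose weight exceeds their degree by at most one. We may therefore take $\omega=1$ and $A$ real and positive, put $h=pA/A$, and compute modulo $h^2$. The terms with $j$ factors from $A$ and $l$ factors from $\bar A$ contribute $c_{jl}A^{j+l}e^{i(j-l)\theta}$ to $\Phi$, and $d_{jl}A^{j+l}e^{i(j-l)\theta}$ to $\bar\Phi$, where
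\[
 d_{jl}(h,\zeta)=c_{lj}(-h,\bz),\qquad c_{10}=1,\qquad c_{01}=c_{21}=0.
\]
On these terms $k$ acts as $k_{jl}=j-l+(j+l)h$. The coefficients of the bracket in (\ref{nl}) are
\[
 P_{jl}=\sum_{\alpha+\beta=(j,l)}\Big\{\tfrac12k_{jl}c_\alpha c_\beta+(k_\alpha-k_\beta)c_\alpha d_\beta-\tfrac\zeta2k_{jl}d_\alpha d_\beta\Big\},
\]
and the recursion reads
\[
 c_{jl}=\frac{k_{jl}P_{jl}}{2k_{jl}-k_{jl}^2-(j-l)}\quad\mbox{if }j-l\notin\{0,1\},\qquad
 c_{jj}=\frac{P_{jj}}{2-k_{jj}}.
\]
It gives, line by line,
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
 (j,l)&P_{jl}&c_{jl}\\ \hline
 (2,0)&1+h&-1\\
 (1,1)&2&1+h\\
 (0,2)&\zeta(1-h)&\frac13\zeta\\
 (3,0)&-(3+\frac13\bz)(1+h)&\frac32+\frac16\bz\\
 (2,1)&-\frac43&0\\
 (1,2)&-2+3h+\zeta(\frac23-3h)&-1-\frac32h+\zeta(\frac13-\frac12h)\\
 (0,3)&-\frac{10}3\zeta(1-h)&-\frac56\zeta\\
 (3,1)&3+\frac{11}3h-\bz h&-3+\frac73h+\bz h\\
 (2,2)&\frac{32}9-2h+2\zeta h&\frac{16}9+\frac{23}9h+\zeta h\\
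 (1,3)&4-7h-\zeta(1-\frac{13}3h)&\frac43+\frac13h-\zeta(\frac13-\frac79h)
\end{array}
\]
The entry $P_{21}$ yields the cubic coefficient. The quintic term is $k_{32}P_{32}A^5$, where $k_{32}=1+5h$ and
\begin{align*}
 P_{32}={}&(1+5h)(c_{22}+c_{20}c_{12}+c_{02}c_{30})\\
 &+(1-3h)d_{22}-(1+h)c_{11}d_{21}+(5+h)(c_{30}d_{02}-c_{02}d_{30})-(3-h)c_{12}d_{20}+(3+3h)c_{31}\\
 &-\zeta(1+5h)(d_{31}+d_{11}d_{21}+d_{02}d_{30}).
\end{align*}
Up to polynomials in $h$ with real coefficients, these three lines equal
\[
 \zeta\big(\tfrac16+\tfrac73h\big),\qquad \bz\big(-\tfrac16+\tfrac{11}6h\big)\qquad\mbox{and}\qquad -\zeta\big(\tfrac13+\tfrac{23}6h\big).
\]
Hence $k_{32}P_{32}$ is a real polynomial in $h$ plus $-\frac{10}3i(\im\zeta)h$. As $ih=\eps A'/A$, the lemma follows.
\end{proof}

\subsection{Approximate profiles}

Let $Q(X)=\sqrt{3/2}\,\operatorname{sech}X$. Then $Q''-Q+\frac43Q^3=0$ and
\begin{equation}\label{ints}
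 \int_\R Q^2=3,\qquad \int_\R Q'^2=1,\qquad \int_\R Q^4Q'^2=\frac{18}{35}.
\end{equation}
The linearized envelope operator is
\[
 \cL A=A''-A+\tfrac43Q^2(2A+\bar A).
\]
It is symmetric for the product $\re\int A_1\bar A_2$, and acts on real and imaginary parts as two scalar Schr\"odinger operators. By elementary ODE theory, its bounded kernel is spanned over $\R$ by $Q'$ and $iQ$, and it is invertible on the Schwartz functions orthogonal to these.

Let $\cS$ denote the set of trigonometric polynomials in $\theta$ whose coefficients are Schwartz functions of $X$. We fix $\xi\in C_0^\infty((-\frac14,\frac14))$ with $\xi=1$ on $[-\frac18,\frac18]$, write $\langle X\rangle=(1+X^2)^{1/2}$, and put
\[
 \ell=\eps^{-\frac32},\quad I=[-\ell,\ell],\quad Q_\eps(z)=\xi(\tfrac z\ell)Q(\eps z),\quad
 Y_1=iQ_\eps e^{i\theta},\quad Y_2=\xi(\tfrac z\ell)Q'(\eps z)e^{i\theta}.
\]

\begin{lem}\label{Lapp}
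For small $\eps$ there are a smooth function $\Phi(z,\tau)$, $2\pi$-periodic in $\tau$, and real numbers $a_\eps,b_\eps$, all depending continuously on $(\eps,\delta_0,\nu_0,\gamma)$, with the following properties.

i) $\Phi$ is constant for $z\le-\frac\ell4$ and equals $\eps^7\gamma$ for $z\ge\frac\ell4$. In every $C^m$ norm,
\[
 \Phi=\Phi^\flat+O(\eps^7),\qquad \Phi^\flat=\xi(\tfrac z\ell)\sum_{j=1}^6\eps^j\Phi_j(X,\theta),
\]
where $\Phi_j\in\cS$, $\Phi_1=Qe^{i\theta}$ and $\Phi_2=Q^2(1-e^{2i\theta}+\frac\zeta3e^{-2i\theta})+A_2(X)e^{i\theta}$.

ii) $\cR(\Phi)=a_\eps Y_1+b_\eps Y_2+\mathcal E$, where $\mathcal E$ vanishes for $z\notin\frac14I$ and is $O(\eps^{40})$ in every $C^m$ norm.

iii) We have
\begin{equation}\label{ab}
 b_\eps=\tfrac32\eps^6(\nu_0-\nus)+O(\eps^7),\qquad
 a_\eps=\eps^7\big(\delta_0-\tfrac{\nu_0}2\big)+O(\eps|b_\eps|+\eps^8).
\end{equation}
\end{lem}

\begin{proof}
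We first solve $\cR(\sum_{j\ge1}\eps^j\Phi_j)=(iaQ+bQ')e^{i\theta}$ in formal power series, with real series $a$ and $b$, starting from $\Phi_1=Qe^{i\theta}$. Each $\Phi_j$ will be a trigonometric polynomial with $\partial_X\Phi_j,\partial_\theta\Phi_j\in\cS$, so that all coefficients of $B(\Phi,\Phi_z)$ lie in $\cS$.

By (\ref{symb}), the harmonics $n\notin\{0,1\}$ of $\Phi_j$ are determined by $\Phi_1,\dots,\Phi_{j-1}$. So is the zeroth harmonic, through
\[
 -2i\varphi_0'+\eps c\varphi_0''+i\eps^5\nu_0X\varphi_0'=\partial_X\big(B(\Phi,\Phi_z)\big)_0,\qquad \varphi_0(+\infty)=\eps^7\gamma.
\]
The only term here which is not in divergence form is $O(\eps^7)$, whence $\Phi_j\in\cS$ for $j\le6$. Let $A_j$ be the first harmonic of $\Phi_j$, $j\ge2$. After inserting the harmonics $0,\pm2$ of $\Phi_{j+1}$, the first harmonic of the equation at order $\eps^{j+2}$ says that $\cL A_j$ equals a known Schwartz function plus $ia_{j+2}Q+b_{j+2}Q'$. This determines $a_{j+2}$, $b_{j+2}$ and a Schwartz function $A_j\perp\{Q',iQ\}$.

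We truncate these series at order $50$. Then we use $\xi(z/\ell)$ to replace each coefficient by its limit at $\pm\infty$ for $\pm z\ge\ell/4$. Since $\eps\ell=\eps^{-1/2}$, the resulting errors are smaller than any power of $\eps$. This proves i) and ii).

Up to and including order $\eps^6$, the first harmonic of $\cR$ is (\ref{env}) minus $\eps^6\nu_0XQ$. Call $A$ symmetric if $A(-X)=\bar A(X)$. Symmetry is preserved by $p$, conjugation, products and the inverse of $\cL$, and symmetric functions are orthogonal to $Q'$ and $iQ$. By Lemma \ref{Lenv}, therefore, $A_2$ and $A_3$ are symmetric and $a,b=O(\eps^6)$. At order $\eps^6$, pairing with $Q'$ and using (\ref{raman}) and (\ref{ints}) gives
\[
 b_6=\frac{10}3\im\zeta\int Q^4Q'^2-\nu_0\int XQQ'=\frac{12}7\im\zeta+\frac32\nu_0=\frac32(\nu_0-\nus).
\]
To find $a_\eps$, we take the scalar product of $\nabla\eta(\Phi)$ with
\[
 \omega\Phi_\tau+(\nu z-2)\Phi_z-\mathcal N(\Phi)=-i(a_\eps Y_1+b_\eps Y_2+\mathcal E),
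\]
integrate over $I$ and average in $\tau$. The boundary terms are $O(\eps^{14})$. By (\ref{ent}) and i), the left-hand side becomes $3\eps(\delta-\frac\nu2)+O(\eps^8)$, because the leading part of $\Phi_z^2$ has zero average. The right-hand side becomes $a_\eps(3+O(\eps))+O(\eps|b_\eps|+\eps^8)$. This completes (\ref{ab}).
\end{proof}

\section{The linearized problem I. The operator $L$}\label{S4}

From now on, subscripts $n$ and $m$ on functions of $(z,\tau)$ denote Fourier coefficients in $\tau$, so that $w=\sum_nw_n(z)e^{in\tau}$. The operator $L$ acts on $w_n$ as
\[
 L_nw=cw''+i(\nu z-2)w'-n\omega w,\qquad z<\zs,
\]
and we impose
\begin{equation}\label{side}
 w(\zs)=0\quad\mbox{if }n\ne0,\qquad\qquad (cw'-2iw)(\ell)=0\quad\mbox{if }n=0.
\end{equation}
We write $\|\cdot\|_p$ for the norm in $L^p((-\infty,\zs))$, and set $r_n=(1+|n|)^{1/2}$, $\|w\|_\bullet=\|w'\|_2+\|w''\|_2$ and
\[
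 [w]_n=\sup_I\big(|w'|+|n|^{\frac12}|w|\big)\quad\mbox{for }n\ne1,\qquad
 [w]_1=\sup_I\big(|w'-iw|+\eps|w|\big).
\]
Viscosity and drift together make $L_n$ invertible, with a loss of powers of $\eps$.

\begin{lem}\label{Len}
For each $F\in L^2$ there is exactly one bounded $w$ with $w'\in H^1$, (\ref{side}) and $L_nw=F$. It satisfies
\begin{equation}\label{crude}
 \|w\|_\bullet\le C\eps^{-6}\|F\|_2,\qquad \|w\|_\infty\le C\eps^{-9}\|F\|_2.
\end{equation}
If $F=g+f$ with $f,g\in L^2$ and $g$ supported in $I$, then with $m_n=r_n$ for $n\ne1$ and $m_1=\eps^{-1}$,
\begin{equation}\label{en}
 \eps^6\|w\|_\bullet^2\le C\big(m_n\|g\|_1[w]_n+\|g\|_2^2+\eps^{-6}\|f\|_2^2\big).
\end{equation}
\end{lem}

\begin{proof}
Multiplying by $\bar w''$ and taking imaginary parts, we get
\begin{equation}\label{id}
 \delta\|w''\|_2^2+\frac\nu2\|w'\|_2^2=-\im\int F\bar w''.
\end{equation}
Indeed, the boundary term $\frac12(\nu z-2)|w'|^2-n\omega\im(w\bar w')$ vanishes at $\zs$ and tends to zero along a sequence $z\to-\infty$. This gives uniqueness and the first bound in (\ref{crude}). It also gives (\ref{en}), since $|w''|\le C(m_n[w]_n+|F|)$ on $I$.

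On $[0,\zs]$ we have $|w|\le C\eps^{-3}\|w\|_\bullet$ by (\ref{side}). For $z<0$ we use
\[
 \Big|\big((2-\nu z)^{in\omega/\nu}w\big)'\Big|=\frac{|F-cw''|}{2-\nu z}
\]
and the Cauchy--Schwarz inequality to obtain the second bound in (\ref{crude}).

The same estimates hold on $(-R,\zs)$ under the additional condition $w'(-R)=0$. There uniqueness implies existence, and we let $R\to\infty$.
\end{proof}

On $I$ we need sharper bounds, which we get by comparison with $L_n^0=c\partial_z^2-2i\partial_z-n\omega$. Its characteristic roots are $(i\pm\sqrt{cn\omega-1})/c$. For $n\ge1$ they satisfy
\[
 \lambda_1^\pm=i\pm\eps+O(\eps^5),\qquad \pm\re\lambda_n^\pm\ge r_n/C\quad(n\ge2).
\]
For $n\le0$ we label them as $\lambda_n^\pm=\frac ic(1\pm\sqrt{1-cn\omega})$. With $s_n=\sqrt{1-n\omega}$ we then have
\[
 \re\lambda_n^\pm=\mp\delta\frac{(s_n\pm1)^2}{2s_n}+O(\delta^2r_n).
\]
Thus $\lambda_0^-=0$, and all the other roots obey $|\re\lambda_n^\pm|\ge\delta r_n/C$.

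If $\re\lambda\ne0$, let $\cK_\lambda g$ be the bounded solution of $y'-\lambda y=g$ on $\R$. Its convolution kernel has modulus at most $e^{-|\re\lambda||z|}$, so that
\begin{equation}\label{K}
 \|\cK_\lambda g\|_\infty\le\min\big\{\|g\|_1\,,\,|\re\lambda|^{-\frac12}\|g\|_2\,,\,|\re\lambda|^{-1}\|g\|_\infty\big\}.
\end{equation}
Put $\Gamma_ng=(\cK_{\lambda_n^+}g-\cK_{\lambda_n^-}g)/(c(\lambda_n^+-\lambda_n^-))$ for $n\ne0$, and let $\Gamma_0g$ be a primitive of $\cK_{\lambda_0^+}g/c$. Then $L_n^0\Gamma_ng=g$ and
\begin{equation}\label{Gam}
 [\Gamma_ng]_n\le C\max\big\{\|\cK_\lambda g\|_\infty\ \big|\ \lambda\in\{\lambda_n^+,\lambda_n^-\}\setminus\{0\}\big\}.
\end{equation}

\begin{lem}\label{Lloc}
Let $w$ be the solution of $L_nw=g+f$ from Lemma \ref{Len}, where $g$ is supported in $\frac12I$. Then
\begin{align}
 [w-\Gamma_ng]_n&\le Cr_n^{-\frac12}\big(\eps^{-\frac12}\|f\|_2+\eps^4\|w\|_\bullet\big)&&\mbox{if }n\ge1,\label{ell}\\
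 [w]_n&\le C\big([\Gamma_ng]_n+\eps^{-3}r_n^{-\frac12}\|f\|_2\big)&&\mbox{if }n\le0.\label{rad}
\end{align}
\end{lem}

\begin{proof}
Let $n\ge1$, and let $\xi_1$ be a cut-off function equal to $1$ on $2I$ and supported in $3I$. Then
\[
 \xi_1w=\Gamma_n\big(g+\xi_1(f-i\nu zw')+[L_n^0,\xi_1]w\big).
\]
We apply (\ref{Gam}) and the $L^2$ bound in (\ref{K}), noting that $|\re\lambda_n^\pm|\ge\eps r_n/C$ and $\nu\ell\le C\eps^{9/2}$. The commutator has $L^2$ norm at most $C\eps^{-3}\|w\|_\bullet$. As it vanishes on $2I$, its contribution on $I$ carries an additional factor $e^{-\eps\ell/C}$. This proves (\ref{ell}).

Now let $n\le0$, $r=r_n$ and $F=g+f$. We first show that if $g$ is merely supported in $I$, then
\begin{equation}\label{L1}
 [w]_n\le C\big(\|g\|_1+\|g\|_2+(\delta r)^{-\frac12}\|f\|_2\big).
\end{equation}
Fix $z_0\in I$, and let $I_0=[z_0-\frac1{\delta r},z_0]\subset I_1=[z_0-\frac1\delta,z_0]$. On $I_1$ we have $|\nu z-2|\le C$. Since $c^{-1}=1+O(\delta)$, the function $E=|w'|^2+|n|\omega|w|^2$ satisfies
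\[
 |E'|=2\big|\re\big(\bar w'(w''-n\omega w)\big)\big|\le C\delta rE+C|F|\sqrt E\qquad\mbox{on }I_1.
\]
Gronwall's inequality therefore yields
\[
 E(z_0)\le C\delta r\int_{I_0}E+C\|g\|_1^2+C(\delta r)^{-1}\|f\|_2^2.
\]
The equation gives $|n|\|w\|_{L^2(I_1)}\le C(\|w\|_\bullet+\|F\|_2)$. By interpolation, $r^2\int_{I_1}E\le C(\|w\|_\bullet^2+\|F\|_2^2)$. Inserting this and (\ref{en}), we find that
\[
 [w]_n^2\le C\big(\|g\|_1[w]_n+\|g\|_1^2+\|g\|_2^2+(\delta r)^{-1}\|f\|_2^2\big),
\]
which implies (\ref{L1}).

Finally, let $\xi_2$ be a cut-off function equal to $1$ on $\frac12I$ and supported in $\frac34I$. We apply (\ref{L1}) to $w-\xi_2\Gamma_ng$; if $n=0$, we replace $\xi_2\Gamma_0g$ by $\int_\ell^z\xi_2(\Gamma_0g)'$. The image of this difference under $L_n$ is $f$ plus a function supported in $I$ and bounded by $C(\ell^{-1}+\nu\ell)[\Gamma_ng]_n\le C\ell^{-1}[\Gamma_ng]_n$. This proves (\ref{rad}).
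\end{proof}

\section{The linearized problem II. Including the wave packet}\label{S5}

Using Lemma \ref{Len} in each harmonic, we define Banach spaces $\cY$ and $\cX=L^{-1}\cY$ through the norms
\[
 \|F\|_\cY=\sum_nr_n^4\|F_n\|_2,\qquad \|w\|_\cX=\|Lw\|_\cY.
\]
Since $r_n\le r_mr_{n-m}$, weighted sums of this kind are submultiplicative. In particular, they are stable under multiplication by coefficients whose $\tau$-derivatives are all bounded. We use this without further mention.

The principal coefficient of
\[
 \cR'(\Phi)W=LW-\big(B(\Phi,W_z)+B(W,\Phi_z)\big)_z
\]
differs from that of $L$ by $O(\eps)$, whereas (\ref{crude}) only tolerates $o(\eps^6)$. A change of variables removes this discrepancy.

\begin{lem}\label{Lstr}
There are a real function $\sigma(z,\tau)$ and real-linear maps $S(z,\tau)$, periodic in $\tau$, such that $\sigma$ and $S-\mathrm{id}$ are $O(\eps)$ in every $C^m$ norm, $\sigma=0$ for $z\ge\frac\ell4$, $S=\mathrm{id}$ outside $\frac14I$, and such that with
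\[
 (\cJ w)(z,\tau)=S(z,\tau)\,w(z+\sigma(z,\tau),\tau),\qquad \hat\cJ F=i\cJ(-iF),
\]
we have
\[
 \hat\cJ^{-1}\cR'(\Phi)\cJ=L+V+R,\qquad V=V^{(0)}+V^{(1)}\partial_z,\qquad R=R^{(1)}\partial_z+R^{(2)}\partial_z^2.
\]
The coefficients are real-linear maps, $R^{(j)}=O(\eps^7)$, $V^{(j)}$ vanishes outside $\frac12I$, and
\begin{equation}\label{V}
 V^{(j)}=\eps Q_\eps(z)\big(e^{i\theta}V^{(j)}_++e^{-i\theta}V^{(j)}_-\big)+O\big(\eps^2\wt^{-2}\big)
\end{equation}
with constant real-linear maps $V^{(j)}_\pm=O(1)$. These estimates also hold for all $\tau$-derivatives.
\end{lem}

\begin{proof}
Replacing $(B,\Phi)$ by $(B_0,\Phi^\flat)$ changes the coefficients by $O(\eps^7)$. The change of the zero-order coefficient is supported in $\frac14I$, where $\eps^7\le\eps^2\wt^{-2}$. These errors are thus admissible.

After this replacement, the principal part of $-i\cR'(\Phi)$ is $\omega\partial_\tau-(\delta+iT)\partial_z^2$, with $T$ as in (\ref{diag}) for $\alpha=1+2\re\Phi^\flat$ and $\varrho=-\Phi^\flat-\zeta\overline{\Phi^\flat}$. We take $S$ and $\beta$ from (\ref{diag}) and put
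\[
 \sigma(z,\tau)=-\int_z^\infty\big(\beta^{-\frac12}(y,\tau)-1\big)\,dy.
\]
The new principal coefficient is $(\delta+i\beta)(1+\sigma_z)^2=i+\delta+O(\eps^7)$.

Up to an arbitrarily high power of $\eps$, the function $\beta^{-1/2}-1$ is a sum of terms $\eps^j\beta_j(X,\theta)$ with $\beta_j\in\cS$ and $\beta_1=-Q\cos\theta$. Repeated integration by parts shows that the primitives of the nonzero harmonics have expansions of the same kind. The zeroth harmonics occur only for $j\ge2$, so they contribute to $\sigma$ a function of size $O(\eps)$ which is independent of $\tau$.

Hence on $\frac14I$ each of $\sigma_z$, $\sigma_\tau$, $S-\mathrm{id}$, $\Phi^\flat$ and their derivatives has the form (\ref{V}). Outside $\frac14I$ they vanish, except that $\sigma_\tau=O(\eps^7)$. Replacing $z$ by $z+\sigma$ preserves (\ref{V}) and changes the drift by $\nu\sigma=O(\eps^7)$. The claim now follows from the chain rule.
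\end{proof}

We write $\tilde Y_j=\hat\cJ^{-1}Y_j$. These functions vanish outside $\frac12I$ and are $O(\wt^{-2})$, together with their $\tau$-derivatives. The following lemma is the core of the analysis.

\begin{lem}\label{Linv}
If $\eps$ is small, then for each $F\in\cY$ there is a unique $(w,a,b)\in\cX\times\R^2$ such that
\begin{equation}\label{lin}
 (L+V+R)w=F+\eps(a\tilde Y_1+b\tilde Y_2)
\end{equation}
and
\begin{equation}\label{orth}
 \re\int_Ie^{-iz}w_1(z)Q'(\eps z)\,dz=\im\int_Ie^{-iz}w_1(z)Q(\eps z)\,dz=0.
\end{equation}
Moreover, $\|w\|_\cX+|a|+|b|\le C\eps^{-4}\|F\|_\cY$.
\end{lem}

\begin{proof}
By (\ref{crude}), $R:\cX\to\cY$ has norm $O(\eps)$. For fixed $\eps$, Lemmas \ref{Len} and \ref{Lloc} bound $\|w_n\|_{H^2(I)}+r_n^{1/2}\|w_n\|_{C^1(I)}$ by a multiple of $\|L_nw_n\|_2$, so $V:\cX\to\cY$ is compact. The problem (\ref{lin})--(\ref{orth}) is thus Fredholm of index zero. It is enough to prove that its solutions satisfy
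\begin{equation}\label{N}
 N:=\sum_nr_n^4\Big([w_n]_n+\eps^{\frac72}r_n^{-\frac12}\|w_n\|_\bullet\Big)+\sup_I|w_0|+|a|+|b|\le C\eps^{-3}\|F\|_\cY,
\end{equation}
because (\ref{lin}) implies $\|w\|_\cX\le\|F\|_\cY+C\eps^{-1/2}N+C\eps\|w\|_\cX$.

Suppose that (\ref{N}) fails. Then along some sequence $\eps\to0$, with admissible values of all other parameters, there are solutions with $N=1$ and $\eps^{-3}\|F\|_\cY\to0$. We pass to subsequences freely and will show that $N\to0$. Write
\[
 Lw=g+f,\qquad g=-Vw+\eps(a\tilde Y_1+b\tilde Y_2),\qquad f=F-Rw,
\]
and $|g_n|_*=\sup\wt^2|g_n|$. Then
\begin{equation}\label{fg}
 \eps^{-3}\sum_nr_n^{\frac72}\|f_n\|_2\to0,\qquad
 \sum_nr_n^4|g_n|_*\le C\big([w_1]_1+\eps\big),\qquad |g_1|_*\le C\eps.
\end{equation}
The last bound holds because the leading term in (\ref{V}) maps the first harmonic to even ones.

\medskip\noindent
{\it Step 1: Compactness of the envelope.}
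Put $A_\eps(X)=\eps e^{-iz}w_1(z)$, so that $[w_1]_1=\sup_{\eps I}(|A_\eps|+|A_\eps'|)$. By (\ref{ell}), $[w_1-\Gamma_1g_1]_1\to0$. As functions of $X$, $y_\pm=e^{-iz}\cK_{\lambda_1^\pm}g_1$ are the bounded solutions of
\[
 y_\pm'-(\pm1+o(1))y_\pm=\eps^{-1}e^{-iz}g_1=O(\langle X\rangle^{-2}).
\]
Hence $|y_\pm|+|y_\pm'|\le C\langle X\rangle^{-2}$. Both $\eps e^{-iz}\Gamma_1g_1$ and its $X$-derivative are linear combinations of $y_\pm$ with bounded coefficients. The Arzel\`a--Ascoli theorem thus gives a bounded $A\in C^1(\R)$ with
\begin{equation}\label{conv}
 \sup_{\eps I}\big(|A_\eps-A|+|A_\eps'-A'|\big)\to0.
\end{equation}
We may also assume that $\zeta$ converges, and that $(a,b)\to(a_\infty,b_\infty)$.

\medskip\noindent
{\it Step 2: The limit equation.}
The function $W=\cJ w$ solves
\begin{equation}\label{W}
 LW-\cF_z=\hat\cJ F+\eps(aY_1+bY_2),\qquad \cF=B(\Phi,W_z)+B(W,\Phi_z).
\end{equation}
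Since $N=1$, on $I'=[1-\ell,\ell]$ we have $W=\eps^{-1}A_\eps e^{i\theta}+Z$ with $Z$ and $Z_z$ uniformly bounded. Therefore
\begin{equation}\label{flux}
 \cF=B_0(Qe^{i\theta},iA_\eps e^{i\theta})+B_0(A_\eps e^{i\theta},iQe^{i\theta})+O(\eps)\qquad\mbox{on }I',
\end{equation}
and the explicit terms contain only even harmonics. Let $Z_n^\infty(X)$ be the weak-$\star$ limit of $e^{-inz}Z_n$. As $\partial_z=\eps\partial_X$, the weak-$\star$ limit of $e^{-inz}\partial_zZ_n$ is $inZ_n^\infty$.

We multiply the harmonics $n=\pm2$ of (\ref{W}) by $e^{-inz}$ and pass to the limit in distributions with respect to $X$. By (\ref{symb}) and (\ref{flux}), this gives $Z_2^\infty=-2QA$ and $Z_{-2}^\infty=\frac23\zeta Q\bar A$.

Next we integrate the zeroth harmonic of (\ref{W}) from $z=\ell$, where $W=w$ and $\cF=O(\eps^6)$. By (\ref{side}), and since $\nu\ell^2\to0$,
\begin{equation}\label{mean}
 c\,\partial_zW_0-2iW_0-\cF_0\to0\qquad\mbox{uniformly on }I'.
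\end{equation}
As $\cF_0\to-4iQ\re A$, it follows that $Z_0^\infty=2Q\re A$. Thus $Z^\infty=\sum_{n\in\{0,\pm2\}}Z_n^\infty e^{in\theta}$ is the linearization at $Q$ of the quadratic expression $|A|^2-A^2e^{2i\theta}+\frac\zeta3\bar A^2e^{-2i\theta}$ from Section \ref{S3}.

Finally we multiply the first harmonic of (\ref{W}) by $\eps^{-1}e^{-iz}$. By (\ref{symb}), the term containing $L$ tends to $A''-A$ in distributions. The function $\eps^{-1}e^{-iz}\cF_1$ is bounded, and tends weakly to the coefficient of $e^{i\theta}$ in
\[
 B_0(\Phi_1,\partial_\theta Z^\infty)+B_0(Z^\infty,\partial_\theta\Phi_1)+B_0(\Phi_2,iAe^{i\theta})+B_0(Ae^{i\theta},\partial_\theta\Phi_2).
\]
Multiplied by $i$, this coefficient is the linearization at $Q$ of the cubic term $-\frac43|A|^2A$ in Lemma \ref{Lenv}. Hence
\[
 \cL A=ia_\infty Q+b_\infty Q'.
\]
Pairing with $iQ$ and $Q'$ shows that $a_\infty=b_\infty=0$, and then (\ref{orth}) forces $A=0$. By (\ref{conv}) and (\ref{fg}),
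\begin{equation}\label{one}
 [w_1]_1+|a|+|b|+\sum_nr_n^4|g_n|_*\to0.
\end{equation}
In view of (\ref{ell}), (\ref{Gam}) and the last bound in (\ref{K}), also $\sum_{n\ge2}r_n^4[w_n]_n\to0$.

\medskip\noindent
{\it Step 3: The harmonics $n\le0$.}
We claim that $\sum_{n\le0}r_n^4[w_n]_n\to0$. By (\ref{rad}) and (\ref{Gam}), we have to estimate $\|\cK_\lambda g_n\|_\infty$ for the nonzero roots $\lambda=\lambda_n^\pm$.

Several parts of $g$ tend to zero in the norm $\sum_nr_n^4\|\cdot\|_1$, and are therefore harmless by (\ref{K}). By Step 2, this applies to the terms containing $a$ and $b$, to the remainder in (\ref{V}), and to the leading term in (\ref{V}) acting on $w_1'-iw_1$ or on the harmonics $m\ge2$.

What remains of $g_n$ is a combination, with boundedly many bounded coefficients, of terms
\[
 \tilde g=\eps Q_\eps e^{i\varsigma z}y\quad(n=m+\varsigma)\qquad\mbox{or}\qquad
 \tilde g=\eps Q_\eps e^{i\varsigma z}\bar y\quad(n=-m+\varsigma),\qquad\varsigma\in\{1,-1\}.
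\]
Here either $m=1$, $y=w_1$ and we set $\lambda'=i$, or $m\le0$, $y=w_m'-\lambda_m^\mp w_m$ and we set $\lambda'=\lambda_m^\pm$. Let $\mu=\lambda'+i\varsigma$ for terms of the first kind and $\mu=\overline{\lambda'}+i\varsigma$ for those of the second. Then
\begin{equation}\label{gap}
 |\lambda-\mu|\ge\tfrac14,
\end{equation}
as is seen from the following exhaustive list.
\begin{itemize}
\item First kind, $m\le0$. Here $|n-m|=1$. The formula for the roots shows that $|\lambda-\lambda'|\le\frac12$ if both carry the same sign, and $|\lambda-\lambda'|\ge2$ otherwise.
\item Second kind, $(m,n)=(0,-1)$. In the limit, $\mu\in\{-i,-3i\}$ and $\lambda=i(1\pm\sqrt2)$.
\item Second kind, $(m,n)=(-1,0)$. In the limit, $\mu=-i(2\pm\sqrt2)$ and $\lambda=2i$.
\item $m=1$. In the limit, either $n=0$, $\mu=0$ and $\lambda=2i$, or $n=-2$, $\mu=-2i$ and $\lambda=i(1\pm\sqrt3)$.
\end{itemize}
We now use the identity
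\[
 (\mu-\lambda)\cK_\lambda\tilde g=\tilde g-\cK_\lambda(\tilde g'-\mu\tilde g).
\]
If $m=1$, then $\|\tilde g\|_\infty+\|\tilde g'-\mu\tilde g\|_1\le C[w_1]_1\to0$. If $m\le0$, then $c(y'-\lambda'y)=g_m+f_m-i\nu zw_m'$, so that (\ref{K}) and (\ref{gap}) give
\[
 \|\cK_\lambda\tilde g\|_\infty\le C\Big(\eps\sup_I|y|+|g_m|_*+\eps(\delta r_n)^{-\frac12}\|f_m\|_2+\nu\ell[w_m]_m\Big).
\]
Multiplying by $r_n^4$ and summing, we obtain the claim from $N=1$, (\ref{fg}) and (\ref{one}).

\medskip\noindent
{\it Step 4: Conclusion.}
We now know that $\sum_nr_n^4[w_n]_n\to0$. Hence $W-w$ and $W_z-w_1'e^{i\tau}$ tend to zero uniformly on $I'$, and so does $\cF$ by (\ref{flux}). Then (\ref{mean}) shows that $\sup_{I'}|w_0|\to0$, and this extends to $I$ because $[w_0]_0\to0$.

Finally, (\ref{en}) and (\ref{fg}) bound $\eps^{7/2}r_n^{-1/2}\|w_n\|_\bullet$ by
\[
 C\big([w_n]_n+|g_n|_*+\eps^{-3}r_n^{-\frac12}\|f_n\|_2\big),
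\]
with the additional term $C[w_1]_1^{1/2}$ if $n=1$. Thus $N\to0$, which is a contradiction.
\end{proof}

\section{A discretely self-similar solution. Proof of Theorem \ref{T2}}\label{S6}

We can now correct $\Phi$, and then use the parameters in (\ref{par}) to remove the two remaining forcing terms and to fix the boundary value.

\begin{lem}\label{Lex}
If $\delta$ is small, then there are $\eps,\delta_0,\nu_0,\gamma$ as in (\ref{par}) and $w\in\cX$ with $\|w\|_\cX\le\eps^{30}$ such that $\Psi=\Phi+\cJ w$ solves (\ref{prof}).
\end{lem}

\begin{proof}
We keep $\delta$ fixed and regard $\eps=(\delta/\delta_0)^{1/6}$ as a function of the parameters. The expression
\[
 \mathcal B(w)=\hat\cJ^{-1}\big(B(\cJ w,(\cJ w)_z)_z\big)
\]
consists of bilinear terms in $(w,w_{zz})$, $(w_z,w_z)$, $(w,w_z)$ and $(w,w)$ with smooth bounded coefficients, those of the last type being supported in $I$. By (\ref{crude}),
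\[
 \|\mathcal B(w)-\mathcal B(\tilde w)\|_\cY\le C\eps^{-18}\big(\|w\|_\cX+\|\tilde w\|_\cX\big)\|w-\tilde w\|_\cX.
\]
Moreover, $\|\hat\cJ^{-1}\mathcal E\|_\cY\le C\eps^{39}$. Lemma \ref{Linv} and the contraction principle thus give a unique solution $(w,a,b)$ of (\ref{lin})--(\ref{orth}) with $F=\mathcal B(w)-\hat\cJ^{-1}\mathcal E$ and $\|w\|_\cX+|a|+|b|\le\eps^{30}$. For $\Psi=\Phi+\cJ w$ we obtain
\[
 \cR(\Psi)=(a_\eps+\eps a)Y_1+(b_\eps+\eps b)Y_2,\qquad \Psi(\zs,\tau)=\eps^7\gamma+w_0(\zs),\qquad |w_0(\zs)|\le C\eps^{21}.
\]

The numbers $a$, $b$ and $w_0(\zs)$ depend continuously on the parameters. Indeed, take a convergent sequence of parameters and translate $\zs$ to a fixed point. By (\ref{crude}), along a subsequence $(a,b)$ converges and every $w_n$ converges weakly in $H^2$ on bounded intervals. The weights $r_n^4$ make the tails of all Fourier sums uniformly small, so the limit solves the limiting problem. By lower semicontinuity it lies in the same ball, and uniqueness identifies it.

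Put $s_1=\delta_0-\frac{\nu_0}2$ and $s_2=\nu_0-\nus$. By (\ref{ab}),
\[
 \Big(\frac{a_\eps+\eps a}{\eps^7}\,,\,\frac{b_\eps+\eps b}{\eps^6}\,,\,\frac{\Psi(\zs,\cdot)}{\eps^7}\Big)
 =\Big(s_1+O(|s_2|+\eps)\,,\,\tfrac32s_2+O(\eps)\,,\,\gamma+O(\eps)\Big).
\]
Consider this map on the box $|s_1|\le\frac{\nus}8$, $|s_2|\le s_0$, $\gamma\in[-1,1]^2$. If first $s_0$ and then $\delta$ is chosen small, each of its four real components has opposite signs on the corresponding opposite faces. By the Poincar\'e--Miranda theorem it has a zero.
\end{proof}

For the remaining arguments we write (\ref{sys}) as $U_t=(M(U)U_x)_x+G(U)$, and set
\[
 M(U)=\begin{pmatrix}D_1&-\chi_1u\\ \chi_2v&D_2\end{pmatrix},\qquad
 H(U)=\begin{pmatrix}\chi_2/u&0\\0&\chi_1/v\end{pmatrix},\qquad M'(w)=M(w)-M(0).
\]
The symmetric part of $HM$ is diagonal and positive. Each frozen system is therefore conjugate, by $H^{1/2}$, to a strongly parabolic one. We use the resulting interior and Dirichlet boundary Schauder estimates for linear systems with H\"older continuous coefficients \cite{Sch}. By iteration, they imply that a positive H\"older continuous weak solution of (\ref{sys}) with constant Dirichlet data is smooth after its initial time, with local bounds for all derivatives. From here on, constants may depend on all parameters.

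\begin{proof}[Proof of Theorem \ref{T2}]
Define $\overline U$ from $\Psi$ by (\ref{sim}) and (\ref{subst}). Periodicity in $\tau$ gives the scaling law in (\ref{dss}) with $q=e^{-2\pi\nu/\omega}$. We have
\[
 \Psi=\eps Q(\eps z)e^{i(z+\tau)}+O(\eps^2)
\]
uniformly, and $\eps$ is comparable to $\delta^{1/6}$, both with constants depending only on $K$. This yields the pointwise bound. The line $z=0$ corresponds to a parabola $x=-y_0\sqrt{|t|}$. Considering first $z=0$ with $\tau\to\infty$, and then $z\in[0,2\pi]$ with $\tau$ fixed, we obtain the two statements on oscillation.

It remains to estimate derivatives. Since $\Psi_z$ is bounded, $|\overline U_x|\le C|t|^{-1/2}$. After rescaling a cylinder of radius comparable to $\sqrt{|t|}$ to unit size, $\overline U$ is thus Lipschitz in $x$ and has bounded flux, and hence is H\"older continuous in $t$. By the Schauder estimates, $|t|^{j/2+l}\partial_x^j\partial_t^l\overline U$ is bounded for all $j$ and $l$.

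Let $\Lambda=x\partial_x+2t\partial_t$, which acts on $\Psi$ as $-\frac\omega\nu\partial_\tau$. The weights in $\cX$ and the boundedness of $\Psi_{zz}$ just shown imply that $\Lambda\overline U$ and $\Lambda^2\overline U$ are bounded. Both vanish at $x=0$. By scaling invariance they solve the system linearized at $\overline U$, the second with the source $2(M'(\Lambda\overline U)(\Lambda\overline U)_x)_x$. They therefore satisfy the same scaled derivative bounds as $\overline U$. Since $x\partial_x=\Lambda-2t\partial_t$, it follows that $x\overline U_x$ and $x^2\overline U_{xx}$ are bounded. The equation now bounds $\overline U_t$, and (\ref{dss}) is proved.
\end{proof}

\section{Bounded intervals and kinetics. Proof of Theorem \ref{T1}}\label{S7}

Near the singular point, both the kinetics and the second endpoint are small perturbations. They may excite finitely many unstable directions of $\overline U$, and we compensate for this through the choice of initial data.

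Let $t_j=-q^{2j}$, $J\in\mathbb N_0$ and $\kappa\in(0,\frac12)$. For a spatial interval $D$, write $\Sigma_j=D\times(t_j,t_{j+1})$. We define spaces $\mathbb F_J$ and $\mathbb E_J$ of $\R^2$-valued functions on $D\times[t_J,0)$ by the norms
\begin{align*}
 \|F\|_{\mathbb F_J}&=\sup_{j\ge J}q^{\kappa(j-J)}\|F\|_{L^2(\Sigma_j)},\\
 \|w\|_{\mathbb E_J}&=\sup_{j\ge J}q^{\kappa(j-J)}\Big(\sup_{t_j\le t\le t_{j+1}}\|w_x(\cdot,t)\|_{L^2(D)}+\|w_{xx}\|_{L^2(\Sigma_j)}+\|w_t\|_{L^2(\Sigma_j)}\Big).
\end{align*}
Elements of $\mathbb E_J$ are continuous and vanish on $\partial D$, but no initial condition is imposed. Let
\[
 P_Uw=w_t-\big(M(U)w_x+M'(w)U_x\big)_x.
\]

\begin{lem}\label{Lhalf}
Let $D=(-\infty,0)$. There is $\kappa\in(0,\frac12)$ such that $P_{\overline U}$ has a linear right inverse $\mathbb F_J\to\mathbb E_J$ which is bounded independently of $J$.
\end{lem}

\begin{proof}
By (\ref{dss}) and scaling we may take $J=0$. Let $\mathcal H$ be the Hilbert space of functions on $D$ with $w(0)=0$ and $w_x\in L^2$, normed by $\|w_x\|_{L^2}$. Put $\rho^2=x^2+|t|$ and $H=H(\overline U)$. Testing $P_{\overline U}w=F$ with $-(Hw_x)_x$ and using (\ref{dss}), we get
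\begin{equation}\label{H1}
 \frac d{dt}\int_DHw_x\cdot w_x+\frac1C\int_D|w_{xx}|^2\le C\int_D\Big(\frac{|w_x|^2}{\rho^2}+\frac{|w|^2}{\rho^4}\Big)+C\int_D|F|^2.
\end{equation}
By Hardy's inequality, the first integral on the right is at most $C|t|^{-1}\int_D|w_x|^2$. The same estimate holds along the linear homotopy to the heat operator. Hence on compact subintervals of $[-1,0)$ the initial value problem is well-posed for data in $\mathcal H$ and $F\in L^2$, with $w_t,w_{xx}\in L^2$.

For $F=0$ define $\mathcal T:\mathcal H\to\mathcal H$ by $\mathcal T(w(\cdot,t_0))=w(q\,\cdot,t_1)$. By self-similarity, $\mathcal T^m(w(\cdot,t_0))=w(q^m\cdot,t_m)$, and this function has norm $q^{m/2}\|w_x(\cdot,t_m)\|_{L^2}$.

Fix $m$, and take initial data of norm one which tend weakly to zero. Then the right-hand side of (\ref{H1}), integrated over $(t_0,t_m)$, tends to zero. Indeed, its part over $|x|\ge x_0$ is $O(x_0^{-2})$, and on bounded sets the Aubin--Lions lemma applies. Along any such sequence, the upper limit of the norms of the images under $\mathcal T^m$ is thus at most $C_0q^{m/2}$, where $C_0$ depends only on the bounds for $H$. Therefore $\mathcal T^m$ has distance at most $C_0q^{m/2}$ from the compact operators, and the essential spectral radius of $\mathcal T$ is at most $q^{1/2}$.

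The spectrum of $\mathcal T$ outside the closed disk of radius $q^{1/2}$ is hence discrete. We choose $\kappa\in(0,\frac12)$ such that the circle of radius $q_1=q^{\frac12-\kappa}$ avoids it. Let $\Pi_-$ and $\Pi_+$ be the spectral projections for the inside and outside of this circle.

Given $F\in\mathbb F_0$, the rescaled values $y_j=w(q^j\cdot,t_j)$ of any solution obey $y_{j+1}=\mathcal Ty_j+F_j$. Here $F_j$ depends linearly on $F|_{\Sigma_j}$, and $\|F_j\|_{\mathcal H}\le Cq_1^j\|F\|_{\mathbb F_0}$. The sequence
\[
 y_j=\sum_{0\le l<j}\mathcal T^{j-1-l}\Pi_-F_l-\sum_{l\ge j}\big(\mathcal T|_{\Pi_+\mathcal H}\big)^{j-1-l}\Pi_+F_l
\]
solves this recursion and satisfies $\|y_j\|_{\mathcal H}\le Cq_1^j\|F\|_{\mathbb F_0}$. Scaling back on each $\Sigma_j$, we see that the solution with initial value $y_0$ has $\|w\|_{\mathbb E_0}\le C\|F\|_{\mathbb F_0}$.
\end{proof}

Parabolic scaling only multiplies $G$ by a constant, so we may assume that $\Omega=(-1,0)$. Let $U_\star=(\us,\vs)$ and
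\[
 U^0=U_\star+\xi_0(x)(\overline U-U_\star),
\]
where $\xi_0$ is smooth with values in $[0,1]$, equals $1$ on $[-\frac12,0]$ and vanishes near $-1$.

\begin{lem}\label{Lint}
Let $D=\Omega$. For large $J$, $P_{U^0}$ has a linear right inverse $\mathbb F_J\to\mathbb E_J$ which is bounded independently of $J$.
\end{lem}

\begin{proof}
Split $F=F^1+F^2$, where $F^1=F$ for $x>-\frac14$ and $F^1=0$ elsewhere. Let $w^1$ be the solution for $F^1$ given by Lemma \ref{Lhalf}. Let $w^2$ solve $P_{U^0}w^2=F^2$ in $(-1,-\frac18)\times(t_J,0)$ with zero initial and boundary data. By (\ref{dss}), the coefficients of this problem are bounded up to $t=0$. The analogue of (\ref{H1}) and summation of a geometric series thus give $\|w^2\|_{\mathbb E_J}\le C\|F\|_{\mathbb F_J}$.

Put $w=\xi_1w^1+\xi_2w^2$. Here $\xi_1=1$ on $[-\frac14,0]$ and $\xi_1=0$ on $[-1,-\frac12]$, while $\xi_2=1$ on $[-1,-\frac14]$ and $\xi_2=0$ on $[-\frac16,0]$. Then $P_{U^0}w-F$ consists of commutators, which are first-order operators with bounded coefficients applied to $w^1$ and $w^2$. Since $t_{j+1}-t_j\le q^{2J}$, it follows that $\|P_{U^0}w-F\|_{\mathbb F_J}\le Cq^J\|F\|_{\mathbb F_J}$. A Neumann series completes the proof.
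\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For $w\in\mathbb E_J$ and $t\in[t_j,t_{j+1}]$, the inequality $\|y\|_\infty^2\le2\|y\|_{L^2}\|y_x\|_{L^2}$ on $H_0^1(\Omega)$ gives
\[
 \|w(\cdot,t)-w(\cdot,t_j)\|_{L^\infty(\Omega)}\le Cq^{\frac j2-\kappa(j-J)}\|w\|_{\mathbb E_J}.
\]
As $\kappa<\frac12$, these bounds are summable, and hence $\|w\|_{L^\infty}\le C\|w\|_{\mathbb E_J}$. Together with $\|y_x\|_{L^4}^2\le C\|y\|_{L^\infty}\|y_{xx}\|_{L^2}$, this yields
\[
 \big\|(M'(w)\tilde w_x)_x\big\|_{\mathbb F_J}\le C\|w\|_{\mathbb E_J}\|\tilde w\|_{\mathbb E_J}.
\]
We also have $\|F\|_{\mathbb F_J}\le q^J\|F\|_{L^\infty}$. All these constants are independent of $J$.

Now $U=U^0+w$ solves (\ref{sys}), (\ref{bc}) if
\[
 P_{U^0}w=(M'(w)w_x)_x+G(U^0+w)-\big\{U^0_t-(M(U^0)U^0_x)_x\big\}.
\]
The last bracket vanishes for $x\ge-\frac12$, and is bounded by (\ref{dss}). Moreover, $G$ is bounded and Lipschitz near the range of $U^0$. For large $J$, Lemma \ref{Lint} and the contraction principle therefore provide a solution with $\|w\|_{\mathbb E_J}\le Cq^J$. Increasing $J$, we obtain (\ref{small}) from the pointwise bound in Theorem \ref{T2}.

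Locally in time we have $U_x\in L^\infty L^2$ and $U_t\in L^2L^2$. So $U$ is H\"older continuous, and therefore smooth in $\overline\Omega\times(t_J,0)$. We take $t_{J+1}$ as the initial time and put $T=|t_{J+1}|$.

Finally, $\|w_x(\cdot,t)\|_{L^2}\le C|t|^{-\kappa/2}=o(|t|^{-1/4})$, and consequently
\[
 \sup_{-y_0\sqrt{|t|}\le x\le0}|w(x,t)|\le C|t|^{\frac14-\frac\kappa2}\to0\qquad\mbox{as }t\nearrow0.
\]
Thus $U$ inherits both oscillation properties of $\overline U$. The first is the asserted failure of convergence. The second, combined with the Cauchy--Schwarz inequality, gives the lower bounds for $\|u_x\|_{L^2}$ and $\|v_x\|_{L^2}$. The upper bounds follow from (\ref{dss}) and the estimate for $w_x$. A shift of time by $T$ completes the proof.
\end{proof}

\end{document}
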